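\documentclass[a4paper, 12pt]{article}

\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}_{2n}(\BC)}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
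\newcommand{\bra}[1]{[\![ #1 ]\!]}
\newcommand{\pra}[1]{(\!( #1 )\!)}

\title{A short geometric proof of the Borel-type presentation of the torus-equivariant quantum $K$-ring of flag manifolds of type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Kouno--Naito presentation of the torus-equivariant (small) quantum $K$-ring of the symplectic flag manifold from the definition of the quantum product, without semi-infinite flag manifolds and without any Chevalley formula.
\end{abstract}

\section{Introduction}

Let $G = \Sp$, and fix a maximal torus and a Borel subgroup $T \subset B \subset G$.
Using $K$-theoretic Gromov--Witten invariants, Givental \cite{Givental} and Lee \cite{Lee} deformed the product of $K_{T}(G/B)$ into a commutative, associative product $\star$ on
\[
QK_{T}(G/B) := K_{T}(G/B) \otimes_{R(T)} R(T)\bra{Q}, \qquad R(T)\bra{Q} := R(T)\bra{Q_{1}, \ldots, Q_{n}},
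\]
where $R(T) = \BZ[\e^{\pm\ve_{1}}, \ldots, \e^{\pm\ve_{n}}]$ is the representation ring of $T$.

A basic problem is to describe such a ring by generators and relations.
It was solved in type $A$ by Maeno--Naito--Sagaki \cite{MNS} (see also \cite{ACT}), and in type $C$ by Kouno--Naito \cite{KN}.
The answer in type $C$ involves explicit deformations $F_{l}$ (see Definition~\ref{def:F}) of the elementary symmetric polynomials $e_{l}(z_{1}, \ldots, z_{n}, z_{n}^{-1}, \ldots, z_{1}^{-1})$.
Write $\CI^{Q}$ for the ideal with generators
\[
F_{l} - e_{l}(\e^{\ve_{1}}, \ldots, \e^{\ve_{n}}, \e^{-\ve_{n}}, \ldots, \e^{-\ve_{1}}), \quad 1 \le l \le n.
\]
Our purpose is to give a short proof of the theorem of Kouno--Naito.

\begin{ithm}[={} Theorem~\ref{thm:main}]
The assignment $z_{j} \mapsto (1-Q_{j})^{-1}[\CO_{G/B}(-\ve_{j})]$, $1 \le j \le n$, defines an isomorphism of $R(T)\bra{Q}$-algebras
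\[
\Psi^{Q} : (R(T)\bra{Q})[z_{1}^{\pm 1}, \ldots, z_{n}^{\pm 1}]/\CI^{Q} \xrightarrow{\ \sim\ } QK_{T}(G/B).
\]
\end{ithm}

The proof in \cite{KN} passes through Kato's isomorphism \cite{Kato} to the $K$-group of the semi-infinite flag manifold.
There it uses the inverse Chevalley formula of \cite{KNO}, Demazure operators, and a separate combinatorial symmetry of the relations.
Brahma--Huang--Ikeda--Kouno--Yamaguchi \cite{BHIKY} recently found a quicker route to the relation with $l = 1$, again through Kato's isomorphism.
None of these tools appears below; the results that we quote are the four standard facts in Section~\ref{sec:facts}.

Our proof rests on an observation in linear algebra.
A general triple consisting of a symplectic flag, a line, and an isotropic subspace of $\BC^{2n}$ can be brought to a normal form by rational operations (Lemma~\ref{lem:normal}).
Because of this, two evaluation maps have unirational general fibers, and we can read off the Gromov--Witten invariants of $\det S_{i}$ and $\bigwedge^{l} S_{k}$ against an arbitrary class, where the $S_{k}$ are the tautological bundles (Theorem~\ref{thm:GW}).
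Summing over degrees gives a recurrence in $k$ for the classes $[\bigwedge^{l} S_{k}]$.
Its solution at $k = 2n$ is the entire list of relations.

Several ingredients come from earlier work.
Theorem~\ref{thm:GW} is an explicit special case of the $K$-theoretic divisor axiom, conjectured in type $A$ by Buch--Mihalcea and deduced from the quantum $K$-Chevalley formula by Lenart--Naito--Sagaki--Xu \cite{LNSX}; we prove this case directly.
The idea of deriving relations from that axiom is due, in type $A$, to Gu--Mihalcea--Sharpe--Xu--Zhang--Zou \cite{GMSXZZ}, and \cite{LNSX} suggests extending it to other types.
Computing invariants through the rational connectedness of fibers goes back to Buch--Mihalcea \cite{BM}.
This method has given the divisor axiom for cominuscule varieties \cite{BCMP2}, incidence varieties \cite{Xu}, and the Grassmannian of isotropic $2$-planes \cite{BPX}.
The passage from a normal form to unirational fibers is the splitting argument of Buch--Chaput--Mihalcea--Perrin \cite[\S 2]{BCMP1}, and the final use of Nakayama's lemma follows \cite{GMSZ} and \cite{KN}.
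What we add is the application of the splitting argument to the triples above, the resulting derivation of the type $C$ relations, and a direct proof of the finiteness that Nakayama's lemma requires.

Section~\ref{sec:setting} contains the notation and the quoted facts, and Section~\ref{sec:main} states the presentation.
Section~\ref{sec:GW} computes the Gromov--Witten invariants.
Section~\ref{sec:key} derives and solves the recurrence, and Section~\ref{sec:proof} concludes the proof.

\section{Basic setting} \label{sec:setting}

This section sets up the tautological classes and the quantum product, and lists the results that we use without proof.

\subsection{\texorpdfstring{The flag manifold of type $C_{n}$}{The flag manifold of type Cn}}

For $1 \le a \le 2n$, put $\ol{a} := 2n+1-a$.
Let $V = \BC^{2n}$ have basis $u_{1}, \ldots, u_{2n}$ and symplectic form $\omega$, with $\omega(u_{a}, u_{\ol{a}}) = 1$ for $a \le n$ and $\omega(u_{a}, u_{b}) = 0$ for $b \ne \ol{a}$.
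We take $B$ upper triangular and $T$ diagonal.
The weight of $u_{a}$ is $\ve_{a}$, so that $\ve_{\ol{a}} = -\ve_{a}$.
The positive roots are the $\ve_{a}-\ve_{b}$ with $a < b$, and the simple roots are $\alpha_{m} = \ve_{m}-\ve_{m+1}$, $1 \le m \le n$.

A point $x$ of $X := G/B$ is a complete flag $S_{0}(x) \subset \cdots \subset S_{2n}(x) = V$ with $S_{k}(x)^{\perp} = S_{2n-k}(x)$.
The base point $x_{0}$ is given by $S_{k}(x_{0}) = \langle u_{1}, \ldots, u_{k} \rangle$.
The tautological bundles $S_{k}$ satisfy $S_{k}/S_{k-1} = G \times_{B} \BC_{\ve_{k}} =: \CO_{G/B}(-\ve_{k})$.
For $0 \le k \le 2n$ and a formal variable $y$, put
\[
P_{k} := [\det S_{k}], \qquad \Lambda_{k} := \sum_{l=0}^{k} y^{l}\, [{\textstyle\bigwedge^{l}} S_{k}] \in K_{T}(X)[y],
\]
and put $\Lambda_{-1} := 0$.
Then $P_{0} = 1$, $P_{2n-k} = P_{k}$, and $\Lambda_{2n} = \sum_{l} y^{l} E_{l}$, where
\[
E_{l} := e_{l}(\e^{\ve_{1}}, \ldots, \e^{\ve_{n}}, \e^{-\ve_{n}}, \ldots, \e^{-\ve_{1}}) \in R(T).
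\]
Since $\Lambda_{k+1} = (1+y[S_{k+1}/S_{k}])\Lambda_{k}$, the ordinary product satisfies
\begin{equation} \label{eq:classical}
P_{k}\,(\Lambda_{k+1}-\Lambda_{k}) = y\,P_{k+1}\,\Lambda_{k}, \quad 0 \le k < 2n.
\end{equation}

\subsection{\texorpdfstring{The quantum $K$-ring}{The quantum K-ring}}

A \emph{degree} is a sum $d = \sum_{m=1}^{n} d_{m}\alpha_{m}^{\vee}$ with $d_{m} \in \BZ_{\ge 0}$, and $Q^{d} := Q_{1}^{d_{1}} \cdots Q_{n}^{d_{n}}$.
Throughout, we extend the indices to $0 \le k \le 2n$ by
\begin{equation} \label{eq:mirror}
d_{0} := 0, \quad d_{2n-k} := d_{k}, \qquad Q_{0} := 0, \quad Q_{2n-k} := Q_{k}.
\end{equation}
A stable map $f$ to $X$ has degree $d$ if $\deg f^{*}S_{k} = -d_{k}$ for all $k$.
In particular, the subspace $S_{k}$ is constant along $f$ whenever $d_{k} = 0$.

Let $M_{d} := \ol{M}_{0,3}(X, d)$ be the moduli space of $3$-pointed stable maps of genus $0$ and degree $d$, with evaluation maps $\ev_{1}, \ev_{2}, \ev_{3}$.
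For $\alpha, \beta \in K_{T}(X)$, put
\[
\alpha \odot_{d} \beta := (\ev_{3})_{*}(\ev_{1}^{*}\alpha \cdot \ev_{2}^{*}\beta), \qquad
\Theta(\beta) := \sum_{d} Q^{d}\,(1 \odot_{d} \beta),
\]
and extend these operations linearly over $R(T)\bra{Q}[y]$.
The map $\Theta$ is injective, because it is the identity modulo $\Fq := (Q_{1}, \ldots, Q_{n})$.
The quantum product is defined by
\begin{equation} \label{eq:product}
\Theta(\alpha \star \beta) = \sum_{d} Q^{d}\,(\alpha \odot_{d} \beta);
\end{equation}
cf.\ \cite{BCMP2}.
Indeed, pairing \eqref{eq:product} with $\gamma \in K_{T}(X)$ under the nondegenerate Euler characteristic pairing gives the usual definition
$\pra{\alpha\star\beta, \gamma} = \sum_{d} Q^{d}\langle \alpha, \beta, \gamma\rangle_{d}$,
in which $\pra{\beta, \gamma} = \sum_{d} Q^{d}\langle 1, \beta, \gamma\rangle_{d}$ is the quantum $K$-metric.

\subsection{Standard facts} \label{sec:facts}

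All varieties, and in particular all unirational ones, are understood to be irreducible.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \label{F:moduli}
$M_{d}$ is a rational projective variety with quotient singularities, hence with rational singularities (\cite[Theorem~2]{FP}, \cite{KP}).

\item \label{F:Schubert}
Schubert varieties are rational and have rational singularities (see \cite[\S 3.4]{BK}).

\item \label{F:Kollar}
Let $\pi : Z \to Y$ be a surjective equivariant morphism of projective $T$-varieties with rational singularities.
If its general fiber is unirational, then $\pi_{*}[\CO_{Z}] = [\CO_{Y}]$ in equivariant $K$-theory
(\cite[Theorem~7.1]{Kollar}; see \cite[Theorem~3.1]{BM} and \cite[\S 5]{BCMP1}).

\item \label{F:Borel}
The assignment $z_{j} \mapsto [\CO_{G/B}(-\ve_{j})]$ identifies $K_{T}(X)$ with the quotient of the ring $R(T)[z_{1}^{\pm 1}, \ldots, z_{n}^{\pm 1}]$ by the elements $e_{l}(z_{1}, \ldots, z_{n}, z_{n}^{-1}, \ldots, z_{1}^{-1}) - E_{l}$, $1 \le l \le n$
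(the classical Borel presentation; see \cite{PR}).
\end{enumerate}

\section{\texorpdfstring{Borel-type presentation of $QK_{T}(G/B)$}{Borel-type presentation of QKT(G/B)}} \label{sec:main}

With the convention \eqref{eq:mirror}, the polynomials of Kouno--Naito take the following form.

\begin{defn} \label{def:F}
For $I \subset \{1, \ldots, 2n\}$, put
\[
\kappa_{I} := \begin{cases}
1 + \dfrac{Q_{r}Q_{r+1}\cdots Q_{n}}{1-Q_{r}} & \text{if $r, \ol{r}$ are consecutive elements of $I$ for some $r < n$}, \\[2mm]
1 & \text{otherwise};
\end{cases}
\]
there is at most one such $r$.
Writing $z_{\ol{j}} := z_{j}^{-1}$ for $1 \le j \le n$, we put
\[
\zeta_{I} := \kappa_{I} \prod_{j \in I,\ j+1 \notin I} (1-Q_{j}), \qquad
F_{l} := \sum_{|I| = l} \zeta_{I} \prod_{j \in I} z_{j} \quad (0 \le l \le 2n).
\]
Finally, $\CI^{Q} := (F_{1}-E_{1}, \ldots, F_{n}-E_{n}) \subset (R(T)\bra{Q})[z_{1}^{\pm 1}, \ldots, z_{n}^{\pm 1}]$.
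\end{defn}

\begin{rem}
Since $Q_{\ol{j}} = Q_{j-1}$, our $\zeta_{I}$ is the product $\prod_{j} \zeta_{I}^{\mathrm{poly}}(j)$ of \cite[\S 3]{KN}, with $\kappa_{I}$ accounting for the first case in the definition of $\zeta_{I}^{\mathrm{poly}}(\ol{j})$, $j = r+1$.
(In the preprint, that case has the misprint $\ol{j+1}$ for $\ol{j-1}$, as the example and the proofs there show.)
\end{rem}

\begin{exm}
For $n = 2$, we have
\begin{align*}
F_{1} &= (1-Q_{1})z_{1} + (1-Q_{2})z_{2} + (1-Q_{1})z_{2}^{-1} + z_{1}^{-1}, \\
F_{2} &= (1-Q_{2})(z_{1}+z_{1}^{-1})z_{2} + (1-Q_{1})^{2}z_{1}z_{2}^{-1} + z_{1}^{-1}z_{2}^{-1} + 2 - 2Q_{1} + Q_{1}Q_{2}.
\end{align*}
\end{exm}

\begin{thm}[Kouno--Naito] \label{thm:main}
The assignment $z_{j} \mapsto (1-Q_{j})^{-1}[\CO_{G/B}(-\ve_{j})]$, $1 \le j \le n$, defines an isomorphism of $R(T)\bra{Q}$-algebras
\[
\Psi^{Q} : (R(T)\bra{Q})[z_{1}^{\pm 1}, \ldots, z_{n}^{\pm 1}]/\CI^{Q} \xrightarrow{\ \sim\ } QK_{T}(G/B).
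\]
\end{thm}

\section{Gromov--Witten invariants of tautological bundles} \label{sec:GW}

For a degree $d$ and $0 \le k \le 2n$, put
\[
\fl{k}_{d} := \max\{ j \mid 0 \le j \le k,\ d_{j} = 0 \}.
\]
Thus $S_{\fl{k}_{d}}$ is the largest of $S_{0}, \ldots, S_{k}$ that is constant along curves of degree $d$.
This section is devoted to the following formula.

\begin{thm} \label{thm:GW}
For every degree $d$ and all $0 \le i, k \le 2n$,
\[
P_{i} \odot_{d} \Lambda_{k} = \begin{cases}
P_{i}\,\Lambda_{\fl{k}_{d}} & \text{if $d_{i} = 0$}, \\
0 & \text{if $d_{i} > 0$}.
\end{cases}
\]
\end{thm}

\subsection{A normal form}

For $0 \le i \le n$, let $\IG_{i}$ be the variety of isotropic $i$-dimensional subspaces $U \subset V$; note that $\IG_{0}$ is a point.
For $0 \le j < 2n$, consider the projective bundle over $X$
\[
Y_{j} := \{ (x, [v]) \in X \times \BP(V) \mid v \perp S_{j}(x) \}.
\]
The group $\widetilde{G} := \mathrm{GSp}_{2n} = \BC^{*} \cdot G$ acts on these varieties and on $M_{d}$, with the scalars acting trivially.

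\begin{lem} \label{lem:normal}
There are a point $p_{0} \in Y_{j} \times \IG_{i}$ and a rational map $\sigma : Y_{j} \times \IG_{i} \dashrightarrow \widetilde{G}$ such that $\sigma(p)\,p = p_{0}$ wherever $\sigma$ is defined.
\end{lem}

\begin{proof}
Let $K$ be the function field of $Y_{j} \times \IG_{i}$, and regard the generic point as a $K$-point $(x, [v], U)$.
We must move it to a $\BC$-point by an element of $\widetilde{G}(K)$.

Since $x$ lies in the opposite big cell, we may assume that $x = x_{0}$.
The $G$-invariant generic condition $U \cap S_{i}(x)^{\perp} = 0$ now says that $U$ lies in the open $B$-orbit of $\IG_{i}$.
A unipotent subgroup of $B$ acts simply transitively on this orbit, so we may also assume that $U = \langle u_{2n-i+1}, \ldots, u_{2n} \rangle$.

Divide the indices into the three blocks $[1, i]$, $[i+1, 2n-i]$, $[2n-i+1, 2n]$.
If $a < b$ lie in the same block, then the root subgroup of $\ve_{a}-\ve_{b}$ fixes $x_{0}$ and $U$.
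It acts on the coordinates of $v$ by
\[
v_{a} \mapsto v_{a} + t v_{b}, \qquad \text{together with} \quad v_{\ol{b}} \mapsto v_{\ol{b}} \pm t v_{\ol{a}} \quad \text{if $a \ne \ol{b}$}.
\]
In each of the first two blocks, use the last nonzero coordinate $v_{b}$, if there is one, to clear the other coordinates $v_{a}$ of that block.
The side effect on $v_{\ol{b}}$ does no harm.
For the first block, it occurs in the third block.
For the second block, either $\ol{b} > b$, in which case $\ol{a} > b$ and $v_{\ol{a}} = 0$, or $\ol{b} < b$, in which case we clear $v_{\ol{b}}$ last.

Now each of the first two blocks has at most one nonzero coordinate.
Hence the support of $v$ contains at most one pair $\{a, \ol{a}\}$.
A matrix $\mathrm{diag}(t_{1}, \ldots, t_{2n})$ belongs to $\widetilde{G}$ as soon as $t_{a}t_{\ol{a}} \ne 0$ is independent of $a$, so we can choose one with $t_{a} = v_{a}^{-1}$ on the support of $v$.
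It fixes $x_{0}$ and $U$, and it makes every coordinate of $v$ equal to $0$ or $1$.
\end{proof}

\subsection{Two evaluation maps}

Fix a degree $d$ and $0 \le k < 2n$, and put $j := \fl{k}_{d}$.
Define
\begin{align*}
Z &:= \{ (f, [v]) \in M_{d} \times \BP(V) \mid v \perp S_{k}(\ev_{2} f) \}, \\
Z' &:= \{ (f, [v], U) \in Z \times \IG_{i} \mid U \cap S_{i}(\ev_{1} f)^{\perp} \ne 0 \},
\end{align*}
where $Z'$ is considered only for $1 \le i \le n$ with $d_{i} > 0$.
Since $d_{j} = 0$, we have $S_{j}(\ev_{3} f) = S_{j}(\ev_{2} f) \subset S_{k}(\ev_{2} f)$.
Replacing $f$ by $\ev_{3} f$ therefore gives $\widetilde{G}$-equivariant maps
\[
\pi : Z \to Y_{j}, \qquad \pi' : Z' \to Y_{j} \times \IG_{i}.
\]

\begin{lem} \label{lem:surjective}
The maps $\pi$ and $\pi'$ are surjective.
\end{lem}

\begin{proof}
Put $a := j+1$.
The orbit $B[u_{\ol{a}}]$ is dense in $\BP(S_{j}(x_{0})^{\perp})$, so the $G$-orbit of $(x_{0}, [u_{\ol{a}}])$ is dense in $Y_{j}$.
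As the image of $\pi$ is closed and $G$-stable, it suffices to show that it contains this point.
For this, it is enough to join $x_{0}$ to a flag $x'$ with $u_{\ol{a}} \perp S_{k}(x')$ by a possibly constant rational curve of degree at most $d$, because attaching curves of degrees $\alpha_{m}^{\vee}$ raises the degree to $d$.

If $j = k$, take $x' = x_{0}$.
Otherwise, let $b > k$ be minimal with $d_{b} = 0$.
Then $[a, b-1]$ is a maximal interval of indices on which $d$ is positive.
By \eqref{eq:mirror}, it either avoids $n$ or is symmetric about $n$; that is, $b \le n$, or $a > n$, or $b = \ol{a}$.
In these three cases, the coroot of $\beta := \ve_{a}-\ve_{b}$ is, respectively,
\[
\alpha_{a}^{\vee} + \cdots + \alpha_{b-1}^{\vee}, \qquad
\alpha_{2n-b+1}^{\vee} + \cdots + \alpha_{2n-a}^{\vee}, \qquad
\alpha_{a}^{\vee} + \cdots + \alpha_{n}^{\vee}.
\]
So the $T$-stable curve from $x_{0}$ to $x' := s_{\beta}x_{0}$ has degree $\beta^{\vee} \le d$.
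In the coordinate flag $x'$, the vector $u_{a}$ enters at step $b > k$, whence $u_{\ol{a}} \perp S_{k}(x')$.
Thus $\pi$ is surjective.

Next, let $(f, [v]) \in Z$ and $U \in \IG_{i}$.
The determinant of the pairing $\omega : f^{*}S_{i} \times U \to \BC$ is a section of a line bundle of degree $d_{i} > 0$, so it vanishes at some point of the curve.
Moving the first marked point there (and stabilizing) changes neither $\ev_{2}f$ nor $\ev_{3}f$.
It produces a point of $Z'$ over $(\pi(f, [v]), U)$, so $\pi'$ is surjective too.
\end{proof}

\begin{prop} \label{prop:push}
We have $\pi_{*}[\CO_{Z}] = [\CO_{Y_{j}}]$ and $\pi'_{*}[\CO_{Z'}] = [\CO_{Y_{j} \times \IG_{i}}]$.
\end{prop}

\begin{proof}
The variety $Z$ is a projective bundle over $M_{d}$.
The map $Z' \to Z$ is the pullback under $\ev_{1}$ of the Zariski locally trivial bundle $G \times_{B} D \to X$, where $D = \{ U \mid U \cap S_{i}(x_{0})^{\perp} \ne 0 \}$ is the Schubert divisor of $\IG_{i}$.
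By \ref{F:moduli} and \ref{F:Schubert}, both $Z$ and $Z'$ are therefore rational projective varieties with rational singularities.
The targets of $\pi$ and $\pi'$ are smooth.

Let $\Omega$ be the domain of the map $\sigma$ of Lemma~\ref{lem:normal}.
Then
\[
\Omega \times \pi'^{-1}(p_{0}) \to \pi'^{-1}(\Omega), \qquad (p, z) \mapsto \sigma(p)^{-1}z,
\]
is an isomorphism.
Hence the fibers of $\pi'$ over $\Omega$ are dominated by the rational variety $\pi'^{-1}(\Omega)$, and so are unirational.
The same holds for $\pi$, by Lemma~\ref{lem:normal} with $i = 0$.
In view of Lemma~\ref{lem:surjective}, we can apply \ref{F:Kollar} to both maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
Since $\Lambda_{2n}$ is a scalar and $\fl{2n}_{d} = 2n$, the case $k = 2n$ follows from the case $k = 0$.
So let $k < 2n$, and put $h := [\CO_{\BP(V)}(-1)]$.
The form $\omega$ gives a regular section of $\ev_{2}^{*}S_{k}^{\vee} \boxtimes \CO(1)$ with zero scheme $Z$, and a regular section of $S_{j}^{\vee} \boxtimes \CO(1)$ with zero scheme $Y_{j}$.
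By the Koszul resolutions, the first equality of Proposition~\ref{prop:push} reads
\begin{equation} \label{eq:Koszul}
\sum_{l=0}^{k} (-h)^{l}\,\bigl(1 \odot_{d} [{\textstyle\bigwedge^{l}} S_{k}]\bigr) = \sum_{l=0}^{j} (-h)^{l}\,[{\textstyle\bigwedge^{l}} S_{j}]
\quad \text{in $K_{T}(X \times \BP(V))$}.
\end{equation}
The powers $1, h, \ldots, h^{2n-1}$ are linearly independent over $K_{T}(X)$, so $1 \odot_{d} \Lambda_{k} = \Lambda_{j}$.
If $d_{i} = 0$, then $\ev_{1}^{*}P_{i} = \ev_{3}^{*}P_{i}$, and the projection formula gives $P_{i} \odot_{d} \Lambda_{k} = P_{i}\Lambda_{j}$.

If $d_{i} > 0$, we may assume that $1 \le i \le n$, since $P_{2n-i} = P_{i}$.
The reduced divisor $D$ is the zero scheme of the Pl\"ucker coordinate $\det(\omega|_{S_{i}(x_{0}) \times U})$.
Hence $[\CO_{Z'}] = (1 - \delta \cdot \ev_{1}^{*}P_{i})\,[\CO_{Z \times \IG_{i}}]$, where $\delta$ is the class of the determinant of the tautological bundle on $\IG_{i}$.
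Subtracting the second equality of Proposition~\ref{prop:push} from the pullback of \eqref{eq:Koszul}, we get
\[
\delta \sum_{l=0}^{k} (-h)^{l}\,\bigl(P_{i} \odot_{d} [{\textstyle\bigwedge^{l}} S_{k}]\bigr) = 0
\quad \text{in $K_{T}(X \times \BP(V) \times \IG_{i})$}.
\]
Cancel the unit $\delta$, restrict to a $T$-fixed point of $\IG_{i}$, and compare powers of $h$.
This gives $P_{i} \odot_{d} \Lambda_{k} = 0$.
\end{proof}

\section{\texorpdfstring{Key relations in $QK_{T}(G/B)$}{Key relations in QKT(G/B)}} \label{sec:key}

We now find the quantum version of \eqref{eq:classical} and solve it.

\subsection{The recurrence}

\begin{prop} \label{prop:recurrence}
Let $0 \le k < 2n$, and put $r := 2n-k$.
Then
\[
P_{k} \star (\Lambda_{k+1}-\Lambda_{k}) = y\,P_{k+1} \star
\begin{cases}
(\Lambda_{k} - Q_{k}\Lambda_{k-1}) & \text{if $k \le n$}, \\
\bigl(\Lambda_{k} - Q_{k}\Lambda_{k-1} + Q_{r}\cdots Q_{n}(\Lambda_{r}-\Lambda_{r-1})\bigr) & \text{if $k > n$}.
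\end{cases}
\]
\end{prop}

\begin{proof}
For $k = 0$, this says that $\Lambda_{1} - 1 = yP_{1}$.
Let $k \ge 1$, let $\CD$ be the set of degrees with $d_{k+1} = 0$, and put
\[
c := \sum_{d \in \CD,\ d_{k} = 0} Q^{d}, \qquad \Sigma_{m} := \sum_{d \in \CD} Q^{d}\Lambda_{\fl{m}_{d}}.
\]
By \eqref{eq:product} and Theorem~\ref{thm:GW}, we have $\Theta(P_{k+1} \star \Lambda_{m}) = P_{k+1}\Sigma_{m}$.
Likewise, only the degrees with $d_{k} = d_{k+1} = 0$ contribute to the image of the left-hand side, so that, by \eqref{eq:classical},
\[
\Theta\bigl(P_{k} \star (\Lambda_{k+1}-\Lambda_{k})\bigr) = c\,P_{k}(\Lambda_{k+1}-\Lambda_{k}) = y\,P_{k+1} \cdot c\Lambda_{k}.
\]
As $\Theta$ is injective, it remains to show that
\begin{equation} \label{eq:goal}
\Sigma_{k} - Q_{k}\Sigma_{k-1} - c\Lambda_{k} = \begin{cases}
0 & \text{if $k \le n$}, \\
Q_{r}\cdots Q_{n}(\Sigma_{r-1}-\Sigma_{r}) & \text{if $k > n$}.
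\end{cases}
\end{equation}

Let $d^{+}$ be obtained from $d$ by raising $d_{k} = d_{r}$ by $1$.
Since $k+1 \notin \{k, r\}$, the map $d \mapsto d^{+}$ is a bijection from $\CD$ onto $\{ d \in \CD \mid d_{k} > 0 \}$.
The terms of $\Sigma_{k}$ with $d_{k} = 0$ add up to $c\Lambda_{k}$, and $\fl{k}_{d^{+}} = \fl{k-1}_{d^{+}}$.
So the left-hand side of \eqref{eq:goal} equals
\begin{equation} \label{eq:difference}
Q_{k} \sum_{d \in \CD} Q^{d}\bigl(\Lambda_{\fl{k-1}_{d^{+}}} - \Lambda_{\fl{k-1}_{d}}\bigr).
\end{equation}
A term of this sum vanishes unless $\fl{k-1}_{d} = r$.
This is impossible if $k \le n$, since then $r \ge k$.

Let $k > n$.
By \eqref{eq:mirror}, every $d \in \CD$ has $d_{r-1} = 0$, and $\fl{k-1}_{d} = r$ holds exactly when $d_{r} = 0$ and $d_{r+1}, \ldots, d_{n} > 0$.
For these $d$ we have $\fl{k-1}_{d^{+}} = r-1$, and the monomials $Q^{d}$ add up to $c\,Q_{r+1}\cdots Q_{n}$.
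Since $Q_{k} = Q_{r}$, the expression \eqref{eq:difference} equals $Q_{r}\cdots Q_{n} \cdot c\,(\Lambda_{r-1}-\Lambda_{r})$.
Finally, $c\,(\Lambda_{r-1}-\Lambda_{r}) = \Sigma_{r-1}-\Sigma_{r}$, because the terms with $d_{r} > 0$ cancel in the latter difference.
This gives \eqref{eq:goal}.
\end{proof}

\begin{rem}
For $k \le n$, the recurrence is a form of the type $A$ Whitney relations of \cite{GMSXZZ}.
At $y = -\e^{-\ve_{1}}$, it corresponds to the recurrences for Schubert classes that \cite[\S 5.1]{KN} obtains from the inverse Chevalley formula.
Since $y$ is a free variable here, no Demazure operators are needed to separate the relations.
\end{rem}

\subsection{The solution of the recurrence}

In this subsection, all products and inverses are taken with respect to $\star$.
Each $P_{k}$ is invertible, since it is invertible modulo $\Fq$ and $QK_{T}(X)$ is $\Fq$-adically complete.
For $1 \le b \le 2n$, put
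\[
L_{b} := P_{b}P_{b-1}^{-1}, \qquad \xi_{b} := \frac{1-Q_{b-1}}{1-Q_{b}}\,L_{b}.
\]
The symmetries $P_{2n-k} = P_{k}$ and $Q_{2n-k} = Q_{k}$ show that $\xi_{\ol{b}} = \xi_{b}^{-1}$.

\begin{thm} \label{thm:relations}
In $QK_{T}(G/B)$, we have $\xi_{b} = (1-Q_{b})^{-1}[\CO_{G/B}(-\ve_{b})]$ for $1 \le b \le 2n$, and $F_{l}(\xi_{1}, \ldots, \xi_{n}) = E_{l}$ for $0 \le l \le 2n$.
\end{thm}

\begin{proof}
Put $\Delta_{b} := \Lambda_{b}-\Lambda_{b-1}$, so that $\Delta_{0} = 1$.
Proposition~\ref{prop:recurrence} with $k = b-1$ becomes
\begin{equation} \label{eq:Delta}
\Delta_{b} = yL_{b}\sum_{a=0}^{b-1} w(a,b)\,\Delta_{a}, \qquad
w(a,b) := \begin{cases}
1 & \text{if $a = b-1$}, \\
1-Q_{b-1}+Q_{a}\cdots Q_{n} & \text{if $a = \ol{b} < n$}, \\
1-Q_{b-1} & \text{otherwise}.
\end{cases}
\end{equation}
The coefficient of $y$ gives $[S_{b}/S_{b-1}] = w(0,b)L_{b} = (1-Q_{b-1})L_{b}$, which is the first assertion.

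Iterating \eqref{eq:Delta} and taking the coefficient of $y^{l}$ in $\Lambda_{2n} = \Delta_{0} + \cdots + \Delta_{2n}$, we find
\[
E_{l} = \sum_{I = \{b_{1} < \cdots < b_{l}\}}\ \prod_{s=1}^{l} w(b_{s-1}, b_{s})\,L_{b_{s}}, \qquad b_{0} := 0.
\]
Decompose $I$ into maximal intervals $[p, q]$ of consecutive integers.
Since $Q_{0} = 0$, and since $Q_{b-1} = Q_{a}$ when $a = \ol{b}$, the product of the weights $w(b_{s-1}, b_{s})$ is $\kappa_{I}\prod_{[p,q]}(1-Q_{p-1})$.
On each interval, telescoping gives
\[
(1-Q_{p-1})\,L_{p}\cdots L_{q} = (1-Q_{q})\,\xi_{p}\cdots\xi_{q}.
\]
The summand indexed by $I$ is therefore $\zeta_{I}\prod_{b \in I}\xi_{b}$, and the second assertion follows.
\end{proof}

\section{Proof of the Borel-type presentation} \label{sec:proof}

Put $R := R(T)\bra{Q}$ and $A := R[z_{1}^{\pm 1}, \ldots, z_{n}^{\pm 1}]/\CI^{Q}$.
By Theorem~\ref{thm:relations}, the assignment $z_{j} \mapsto \xi_{j}$ defines the $R$-algebra homomorphism $\Psi^{Q} : A \to QK_{T}(G/B)$ of Theorem~\ref{thm:main}.
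We show that it is bijective.

\subsection{Finite generation}

An $R$-module that is finitely generated modulo $\Fq$ need not be finitely generated, as $R[Q_{1}^{-1}]$ shows.
We therefore use the shape of the relations.

\begin{lem} \label{lem:finite}
The $R$-module $A$ is spanned by the monomials $z^{\mu}$, $\mu \in \BZ^{n}$, with $\max_{j}|\mu_{j}| \le n$.
\end{lem}

\begin{proof}
Let $m_{1} \ge \cdots \ge m_{n}$ be the numbers $|\mu_{j}|$ in decreasing order, put $m_{n+1} := 0$, and suppose that $m_{1} > n$.
Then $m_{l} \ge m_{l+1}+2$ for some $1 \le l \le n$.
Let $\gamma \in \{0, \pm 1\}^{n}$ have the sign of $\mu_{j}$ at the $l$ positions where $|\mu_{j}| \ge m_{l}$, and be $0$ elsewhere.
At these positions, the entries of $\nu := \mu-\gamma$ keep their signs and remain strictly larger in absolute value than all other entries.
So every other $\gamma' \in \{0, \pm 1\}^{n}$ with at most $l$ nonzero entries satisfies $\nu\cdot\gamma' < \nu\cdot\gamma$ and $\|\gamma'\| \le \|\gamma\|$ for the Euclidean norm.
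Consequently, $\|\nu+\gamma'\| < \|\mu\|$.

Every monomial of $F_{l}-E_{l}$ is either $z^{\gamma}$ or such a $z^{\gamma'}$.
The monomial $z^{\gamma}$ comes from exactly one set $I$, and its coefficient $\zeta_{I}$ is a unit of $R$.
Hence the relation $z^{\nu}(F_{l}-E_{l}) = 0$ expresses $z^{\mu}$ in $A$ as an $R$-linear combination of monomials whose exponents have smaller norm.
Induction on $\|\mu\|^{2}$ finishes the argument.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Modulo $\Fq$, every $\zeta_{I}$ is $1$, and $\Psi^{Q}$ becomes the isomorphism \ref{F:Borel}.
The ideal $\Fq$ lies in the Jacobson radical of $R$, and $QK_{T}(G/B)$ is a free $R$-module of finite rank.
So $\Psi^{Q}$ is surjective by Nakayama's lemma, and its kernel $N$ is a direct summand of the $R$-module $A$.
It follows that $N/\Fq N = 0$, and that $N$ is finitely generated, by Lemma~\ref{lem:finite}.
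A second application of Nakayama's lemma gives $N = 0$.
\end{proof}

\end{document}
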